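# On the sign and size of the cosmological constant in SUGRA models with degenerate vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the physical vacuum of $N=1$ supergravity is degenerate with an almost supersymmetric one, the cosmological constant can be computed in the latter. Previous estimates assumed that this energy density is positive and left its coefficient undetermined. We show that gaugino condensation does not give such a de Sitter vacuum in the models proposed for it, and we construct a model in which it does. In the second vacuum all quarks are heavy and the ordinary gluinos condense, so no hidden gauge group is needed. Both vacua are locally stable, and the energy density is obtained in closed form. The measured strong coupling and quark masses give $\rho_\Lambda^{1/4}\simeq1.0\ \mathrm{meV}\,(M_S/100\ \mathrm{TeV})^{1/3}$, times an explicit factor that is typically of order unity, where $M_S$ is the sparticle mass scale.

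## 1. Introduction

No superpartners have been seen at the LHC, which suggests that the electroweak (EW) scale is fine-tuned. The dark energy density poses a far more severe problem. Its measured value, $\rho_\Lambda\simeq(2.24\ \mathrm{meV})^4$ [1], lies more than forty orders of magnitude below the contribution of the QCD condensates alone.

The Multiple Point Principle (MPP) [2] postulates that couplings take the values at which different vacua have equal energy densities. In the Standard Model (SM) it led to successful estimates of the top and Higgs masses [3]. In supergravity (SUGRA) it was used to equate $\rho_\Lambda$ with the tiny energy density of a second, almost supersymmetric vacuum [4].

Two estimates of that energy density are available. Froggatt, Nevzorov, Nielsen and Thomas [5] considered gaugino condensation in a hidden gauge group and wrote

$$\rho_\Lambda\sim\Lambda_{SQCD}^6/M_{Pl}^2 .\tag{1}$$

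The observed value requires $\Lambda_{SQCD}\sim\Lambda_{QCD}/10$. This relation was left unexplained, since $\Lambda_{SQCD}$ depends exponentially on a free coupling $\alpha_X$. The same authors later refined an estimate based on the observable sector [6]. They took $\rho_\Lambda\sim\Lambda_c^4$, with $\Lambda_c$ the Landau pole of the two-loop running in the second vacuum, and found $M_S\simeq20$–$400$ TeV. There the breaking of supersymmetry (SUSY) by a top quark condensate is an assumption. In neither approach is the second vacuum obtained by minimising a potential that includes the condensate.

Here we carry out that minimisation. In the models of [5] it does not give the positive energy (1). We then present a model in which the sign, the coefficient and the stability all follow from the Lagrangian. The hidden gauge coupling is replaced by the measured $\alpha_s$, and the proximity of $\Lambda_{SQCD}$ to $\Lambda_{QCD}$ becomes a result.

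Several ingredients are known. The form (1) goes back to Zel'dovich [7], and a hidden supersymmetric QCD was used to link dark energy to the EW scale in [8]. Our Higgs sector is that of Fayet [9] and of the nMSSM [10]. Higgs-dependent condensates appear in [11], and QCD at large Higgs fields was discussed in [12]. A Polonyi superpotential [13] was generated from a hidden condensate in [14], and discrete R-symmetries are a standard way to obtain $W=0$ [15]. To our knowledge, the second vacuum constructed below and the formula for its energy density are new.

## 2. Sign of the dark energy density in SUGRA models

We use units in which $M_P=M_{Pl}/\sqrt{8\pi}=2.435\times10^{18}$ GeV equals one. Along $D$-flat directions the scalar potential is

$$V=e^K\left(K^{I\bar J}D_IW\,\overline{D_JW}-3|W|^2\right),\qquad D_IW=W_I+K_IW .\tag{2}$$

Consider a supersymmetric Minkowski vacuum with massive fields $h^a$ and, possibly, flat directions $\phi^i$. A condensate adds a small term to the superpotential:

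$$W=\tfrac12\mathcal M_{ab}(\phi)h^ah^b+O(h^3)+\epsilon\,w(h,\phi),\qquad\det\mathcal M\ne0 .\tag{3}$$

The massive fields can be eliminated as follows (compare [16]). At $\epsilon=0$ the Hessian of $V$ in $h$ is positive definite at $h=0$. For small $\epsilon$ and fixed $\phi$, the equations $\partial_hV=0$ therefore have a unique solution near $h=0$, and it is $O(\epsilon)$. Setting $h=\epsilon\eta$ gives $D_IW=\epsilon F_I+O(\epsilon^2)$, where

$$F_a=\mathcal M_{ab}\eta^b+D_aw,\qquad F_i=D_iw ,$$

and $w$ and $K$ are evaluated at $h=0$. Thus $V/\epsilon^2$ is smooth at $\epsilon=0$.

Let $k(\phi)=K(0,\phi)$ and $\tilde F_a=F_a-K_{a\bar j}k^{\bar ji}F_i$. Completing the square, we have

$$\frac{V}{\epsilon^2}=e^kK^{a\bar b}\tilde F_a\overline{\tilde F_b}+U(\phi)+O(\epsilon),\qquad U=e^k\left(k^{i\bar j}D_iw\,\overline{D_jw}-3|w|^2\right).\tag{4}$$

Since $\mathcal M$ is invertible, $\eta$ can be chosen to make $\tilde F_a$ vanish. The effective potential is then $\epsilon^2U+O(\epsilon^3)$, and the same estimate holds for its derivatives. By the implicit function theorem, each non-degenerate minimum of $U$ gives a locally stable vacuum with energy density $\epsilon^2U+O(\epsilon^3)$.

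If there are no flat directions, Eq. (4) gives

$$\rho^{(2)}=-3e^K|\epsilon w|^2+O(\epsilon^3)<0 .\tag{5}$$

This agrees with the no-go theorem of Kallosh, Linde, Vercnocke and Wrase [17]. It applies to the first model of [5], $K=|z|^2$ and $W=m_0(z+\beta)^2$, whatever the gauge kinetic function. In that model the estimate (1) has the wrong sign.

The no-scale model of [5] has one flat direction, with $k=-3\ln(T+\bar T)$. For this Kähler potential and any $w(T)$, a SUSY breaking stationary point obeys $U_{T\bar T}=-2U/(T+\bar T)^2$ [18]. Every stationary point with $U>0$ is therefore unstable.

The couplings quoted in [5] also need correcting. The values $\alpha_X\simeq0.051$ for $SU(2)$ and $0.034$ for $SU(3)$ give $\Lambda_{SQCD}/M_{Pl}\simeq e^{-20.5}$, whereas Eq. (1) requires $10^{-20.5}$. The one-loop values should be $0.022$ and $0.015$.

To obtain a positive energy we use a flat direction with a canonical Kähler potential. For one field with $K=|\phi|^2$ and $G=K+\ln|W|^2$,

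$$\partial_\phi V=e^G\left[G_\phi\left(|G_\phi|^2-2\right)+G_{\phi\phi}G_{\bar\phi}\right].$$

Suppose that $W$ has real coefficients. A real point with $\gamma\equiv G_\phi\neq0$ is stationary when $G_{\phi\phi}=2-\gamma^2$. Differentiating once more gives $V_{\phi\bar\phi}=2e^G$ and $V_{\phi\phi}=\Delta\,e^G$ at that point, so that

$$V=e^G(\gamma^2-3),\qquad m_\pm^2=e^G(2\pm\Delta),\qquad\Delta=\gamma G_{\phi\phi\phi}-2(\gamma^4-3\gamma^2+1).\tag{6}$$

Here $m_\pm^2$ are the squared masses of the two real scalars.

## 3. An MPP inspired SUGRA model without a hidden gauge group

We add three singlets $S$, $\Phi$ and $z$ to the minimal supersymmetric SM and take

$$K=|z|^2+|\Phi|^2+\sum_\alpha Z_\alpha(|z|^2)\,|\chi_\alpha|^2,\tag{7}$$

$$W=W_h(z)+\kappa_0S\left[H_uH_d-M_0^2\left(1+\frac{\Phi}{a}\right)\right]+W_Y .\tag{8}$$

The $\chi_\alpha$ are the observable fields, including $S$, and $a>0$ is a constant in Planck units. The term $W_Y$ contains the Yukawa couplings $Y_{u,d,e}$ and a neutrino mass operator $(LH_u)^2$ of rank three. As usual in hidden sector models, the observable superpotential does not depend on $z$. For the hidden sector we choose

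$$W_h=\frac m{18}\left(41\xi^2-38\xi^5+19\xi^8-4\xi^{11}\right),\qquad\xi=\frac z{\sqrt3}.\tag{9}$$

The model has a $Z_6$ R-symmetry with no colour anomaly. Quark and lepton superfields have charge 1, $W$ and $S$ have charge 2, $z$ has charge 4, and $H_{u,d}$ and $\Phi$ are neutral. This symmetry forbids a constant in $W$, a term linear in $z$, a $\mu$ term and any superpotential for $\Phi$ alone. The condition $W=0$ in the second vacuum, which is an additional tuning in the first model of [5], is thus enforced by a symmetry. Other allowed terms are set to zero, a choice preserved by the non-renormalisation theorem.

The colour gauge kinetic function $f$ may depend on $\xi^3$. We write

$$\delta f=\mathrm{Re}\,f(\xi=0)-\mathrm{Re}\,f(\xi=1).$$

Equal high-energy gauge couplings in the two vacua, as assumed in [6], correspond to taking $\delta f=0$. This is compatible with any gluino mass, as the example $f=f_0+f_1\xi^3(\xi^3-1)$ shows.

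**The physical vacuum.** At $z=\sqrt3$, Eq. (9) gives

$$W_h=m,\qquad W_h'=0,\qquad z^2W_h''=-3m,\qquad z^3W_h'''=8m .$$

The four coefficients in (9) were chosen to give these values. It follows that $\gamma=\sqrt3$, $G_{zz}=-1$ and $\gamma G_{zzz}=8/3$. By Eq. (6) this point is a Minkowski minimum with

$$m_{3/2}=e^{3/2}m,\qquad m_+^2=\tfrac83m_{3/2}^2,\qquad m_-^2=\tfrac43m_{3/2}^2 .$$

The field $\Phi$ acquires the mass $m_{3/2}$ and is displaced from the origin only by $O(M_S^2/M_P)$. The observable fields receive soft terms of order $M_S\sim m_{3/2}$, which can be adjusted through the derivatives of $Z_\alpha$ and $f$. Their vacuum is discussed in Section 5.

**The second vacuum.** At the classical level $W$ and all its first derivatives vanish on the $D$-flat locus

$$z=S=0,\qquad H_uH_d=M_0^2(1+\Phi/a),\tag{10}$$

with vanishing squark and slepton fields. For $\Phi\ne-a$ the EW symmetry is broken while SUSY is intact. All quark and lepton multiplets are massive. The Higgs multiplets are either eaten or paired with $S$, and $z$ is massive as well. Apart from gravity, the light fields are $\Phi$, the photon multiplet and pure $SU(3)_C$ supersymmetric gluodynamics.

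**Degeneracy.** Adding $\delta\,m\,\xi^2$ to $W_h$ preserves the R-symmetry and the locus (10). From Eq. (2), it changes the energy density of the physical vacuum by $4m_{3/2}^2\delta+O(\delta^2)$. The slope is non-zero and the minimum is non-degenerate. The single real parameter $\delta$ can therefore be chosen to make the two energy densities exactly equal, including the contribution of the observable sector. This choice is the MPP condition.

## 4. Calculation of the dark energy density

In $SU(N)$ supersymmetric QCD with $N_f$ massive flavours, gaugino condensation generates the exact superpotential [19]

$$W_{np}=N\left(\Lambda_h^{3N-N_f}\det m_q\right)^{1/N},\tag{11}$$

where $\Lambda_h$ is the holomorphic scale and $m_q$ is the quark mass matrix. The coefficient is the one established in the Pauli–Villars or $\overline{DR}$ scheme [20].

In our case $N=3$, $N_f=6$, $\Lambda_h^3=e^{-8\pi^2f}$ and $\det m_q=\det Y_u\det Y_d\,(H_uH_d)^3$. Because there are as many generations as colours, the result is linear in $H_uH_d$:

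$$W_{np}=\mu_0H_uH_d,\qquad\mu_0=3\left(e^{-8\pi^2f}\det Y_u\det Y_d\right)^{1/3}.\tag{12}$$

The three branches differ by a phase and have the same energy. Weak instantons change baryon number and do not contribute to this term.

The superpotential now has the form (3), with $\epsilon=\mu_0$. The massive fields are $z$, $S$ and $H_uH_d-M_0^2(1+\Phi/a)$. On the locus (10),

$$w=M_0^2\left(1+\frac\Phi a\right),\qquad k=|\Phi|^2+2\sqrt{Z_uZ_d}\,M_0^2\left|1+\frac\Phi a\right| .\tag{13}$$

The gluino condensate has generated a Polonyi model for $\Phi$. For the parameters found below, the second term in $k$ is of order $10^{-26}$, and so are the loop corrections to $k$ from observable fields. The corrections to Eq. (4) are controlled by $\mu_0/M_0\sim10^{-20}$. We drop all of these.

Let $\Phi=x>0$ and $s=x+a$. Then

$$\gamma=x+\frac1s,\qquad G_{\Phi\Phi}=-\frac1{s^2},\qquad G_{\Phi\Phi\Phi}=\frac2{s^3}.$$

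The stationarity condition $G_{\Phi\Phi}=2-\gamma^2$ reduces to $x^2+2x/s=2$. Its solution is

$$s=\frac{2x}{2-x^2},\qquad a=\frac{x^3}{2-x^2}.\tag{14}$$

The second relation is monotonic on $0<x<\sqrt2$ and determines $x$ from $a$. Substituting into Eq. (6), we find $\Delta=2-(1-x^2/2)^2$. Hence $|\Delta|<2$ and both scalar masses are positive. Since $\gamma^2-3=1/s^2-1$, the energy density is

$$\rho^{(2)}=|\mu_0M_0^2|^2\,u(x),\qquad u(x)=e^{x^2}\,\frac{4-8x^2+x^4}{x^6}.\tag{15}$$

It is positive for $x<\sqrt3-1$, that is, throughout the interval

$$0<a<2-\sqrt3\simeq0.268 .\tag{16}$$

In this interval the second vacuum is a locally stable de Sitter vacuum with no massless scalars.

It remains to express $\mu_0M_0^2$ through couplings of the physical vacuum. The running strong coupling is related to $f$ by the Kaplunovsky–Louis formula [21], which for our field content reads

$$\frac{8\pi^2}{g_3^2(Q)}=8\pi^2\,\mathrm{Re}f+3\ln Q+\frac32K-3\ln g_3^2-\frac12\sum_{j=1}^{12}\ln Z_j .\tag{17}$$

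The sum runs over the twelve colour triplets and antitriplets, and the $Z$ factors are evaluated at the scale $Q$. In the $\overline{DR}$ scheme Eq. (17) holds up to terms of order $g_3^2$.

After canonical normalisation the singlet term in (8) becomes $\kappa S(H_uH_d-M^2)$. The parameter $M$ and the six quark Yukawa couplings $h_q$ obey

$$M^2=\sqrt{Z_uZ_d}\,M_0^2,\qquad\prod_qh_q=\frac{e^{3K}\,|\det Y_u\det Y_d|}{(Z_uZ_d)^{3/2}\prod_jZ_j^{1/2}} .\tag{18}$$

Using the couplings of the physical vacuum, we define

$$\Lambda^9=\frac{Q^3}{g_3^6(Q)}\;e^{-8\pi^2/g_3^2(Q)}\;M^6\prod_qh_q .\tag{19}$$

When Eqs. (17) and (18) are inserted, $Q$ and all the $Z$ factors cancel. What remains is

$$3\Lambda^3=e^{K/2}|\mu_0M_0^2|\qquad\text{at } z=\sqrt3,\ \Phi=0 .$$

In the physical vacuum $K=3$, and $|\mu_0|^2$ in the second vacuum is $e^{-16\pi^2\delta f/3}$ times its value in the physical one. Equation (15) and the MPP then give our main result:

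$$\boxed{\;\rho_\Lambda=9\,C\,\frac{\Lambda^6}{M_P^2},\qquad C=e^{\,x^2-3}\;\frac{4-8x^2+x^4}{x^6}\;e^{-16\pi^2\delta f/3}\;}\tag{20}$$

The result does not depend on the functions $Z_\alpha$. It holds for any hidden sector that has a massive supersymmetric Minkowski vacuum $z^{(2)}$ and a SUSY breaking one $z^{(1)}$, once $e^{-3}$ is replaced by $\exp[K(z^{(2)})-K(z^{(1)})]$.

For $\delta f=0$, the values $a=0.05$, $0.14$ and $0.25$ correspond to $x=0.448$, $0.611$ and $0.719$. They give $C^{1/4}=2.1$, $1.13$ and $0.54$. Thus $C^{1/4}$ is within about a factor of two of unity over three quarters of the interval (16).

## 5. Implications for Higgs phenomenology and the SUSY scale

The mass $M$ in Eq. (19) is not a new scale, because it is fixed by EW symmetry breaking in the physical vacuum. For real parameters, the Higgs potential there is

$$\begin{aligned}V={}&\kappa^2|H_uH_d-M^2|^2+(m_u^2+\kappa^2|S|^2)|H_u|^2+(m_d^2+\kappa^2|S|^2)|H_d|^2\\&+m_S^2|S|^2+\left(\kappa A\,SH_uH_d-\kappa BM^2S+\mathrm{h.c.}\right)+V_D ,\end{aligned}\tag{21}$$

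where $m_u^2$, $m_d^2$ and $m_S^2$ are soft scalar masses. Neglecting the EW vacuum expectation value, minimisation in $S$ gives

$$\mu\equiv\kappa\langle S\rangle=\frac{\kappa^2M^2B}{m_S^2}.$$

The coefficient of $H_uH_d$ in the potential then has modulus $\kappa^2M^2\zeta$, where $\zeta=|1-AB/m_S^2|$.

One Higgs doublet must be much lighter than $M_S$, so the determinant of the doublet mass matrix must vanish to this accuracy. In terms of the heavy doublet mass $m_A$ and the mixing angle $\beta$, this means

$$m_u^2+\mu^2=m_A^2\cos^2\beta,\qquad m_d^2+\mu^2=m_A^2\sin^2\beta,\qquad\kappa^2M^2\zeta=\tfrac12m_A^2\sin2\beta .\tag{22}$$

At tree level the SM Yukawa couplings are $y_q=h_q\sin\beta$ for up-type quarks and $y_q=h_q\cos\beta$ for down-type quarks. The angle $\beta$ therefore drops out of the product in Eq. (19):

$$M^6\prod_qh_q=(rM_S)^6\prod_qy_q,\qquad r\equiv\frac{m_A}{\kappa\sqrt\zeta\,M_S}.\tag{23}$$

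We define $M_S^2=m_{\tilde g}m_{\tilde q}$, with $m_{\tilde q}$ the geometric mean of the squark masses. One-loop matching of the strong coupling to its SM value $g_s$, including the change of scheme [22], gives

$$\frac{8\pi^2}{g_3^2(Q)}=\frac{8\pi^2}{g_s^2(Q)}-\frac12+4\ln\frac{M_S}{Q}.\tag{24}$$

We take the SM parameters at $Q=100$ TeV from Huang and Zhou [23]. They give $g_s=0.8711(19)$ and the following values of $y_q\times173.95$ GeV:

| $t$ | $b$ | $c$ | $s$ | $d$ | $u$ |
|---|---|---|---|---|---|
| 123.77 GeV | 1.908 GeV | 0.435 GeV | 37.47 MeV | 1.88 MeV | 0.86 MeV |

Hence $\prod_qy_q=2.25\times10^{-19}$. For $M_S=Q$ one has $8\pi^2/g_3^2=103.55$ and $Q^3g_3^{-6}e^{-8\pi^2/g_3^2}=2.44\times10^{-30}\ \mathrm{GeV}^3$. Equations (19), (20), (23) and (24) now yield

$$\Lambda\simeq9.4\ \mathrm{MeV}\;r^{2/3}\left(\frac{M_S}{100\ \mathrm{TeV}}\right)^{2/9},\tag{25}$$

$$\rho_\Lambda^{1/4}\simeq1.0\ \mathrm{meV}\;C^{1/4}\,r\left(\frac{M_S}{100\ \mathrm{TeV}}\right)^{1/3}.\tag{26}$$

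The experimental errors on $g_s$ and the quark masses amount to about 8% in Eq. (26). We have omitted the slow logarithmic variation of the prefactors with $M_S$.

Equation (25) accounts for the coincidence noticed in [5]. The condensing group is colour itself, and the unknown masses enter $\Lambda$ only through small powers. For $r$ of order unity and any $M_S$ from 1 TeV to $10^4$ TeV, the scale $\Lambda$ lies one to two orders of magnitude below $\Lambda_{QCD}$.

Conversely, the measured $\rho_\Lambda$ requires

$$M_S\simeq\frac{1.1\times10^3\ \mathrm{TeV}}{(C^{1/4}r)^3}.\tag{27}$$

For $\delta f=0$, $0.05<a<0.25$ and $1<r<3$, this ranges from about 5 TeV to about $7\times10^3$ TeV. The range contains that of [6], although the second vacuum and its dynamics are different.

The Higgs mass provides a further condition. Along the light doublet $H$ one has $H_uH_d=\frac12\sin2\beta\,|H|^2$. Integrating out $S$ from Eq. (21) gives the tree-level SM quartic coupling

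$$\lambda=\frac{g^2+g'^2}{8}\cos^22\beta+\frac{\kappa^2}{4}\sin^22\beta-\frac{\kappa^2}{m_S^2}\left(\mu+\frac A2\sin2\beta\right)^2 .\tag{28}$$

At 100 TeV, $g=0.616$ and $g'=0.372$, and the measured Higgs mass corresponds to $\lambda=0.0499(24)$ [23].

All the conditions can be met together. As an example, take $\delta f=0$ and

$$a=0.14,\quad\kappa=\tfrac12,\quad A=0,\quad\tan\beta=3,\quad\mu=24\ \mathrm{TeV},\quad m_A=m_S=M_S=100\ \mathrm{TeV}.$$

The minimisation conditions give $M\simeq110$ TeV, $B=80$ TeV, $m_u^2\simeq(21\ \mathrm{TeV})^2$ and $m_d^2\simeq(92\ \mathrm{TeV})^2$. Then $r=2$, and

$$\lambda\simeq0.050,\qquad\Lambda\simeq15\ \mathrm{MeV},\qquad\rho_\Lambda^{1/4}\simeq2.3\ \mathrm{meV}.$$

Since $m_S^2$, $m_A^2$ and $\lambda$ are positive, the physical vacuum is locally stable in the Higgs sector. This point was chosen to fit the data. It shows that the fit needs no small parameter beyond those already present in the SM and the hierarchy $M_S\ll M_P$.

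Planck scale SUSY breaking, as in [5], can also be accommodated. A term $H_uH_d+\mathrm{h.c.}$ in $K$ [24] leaves Eqs. (19) and (20) intact but removes the link between $M$ and $m_A$. For $M_S\sim10^{18}$ GeV the observed $\rho_\Lambda$ then requires $M\sim10^{14}$ GeV.

## 6. Conclusions

Gaugino condensation does not produce the positive energy density (1) in the SUGRA models for which it was proposed. We have constructed a model in which it does. The second vacuum has broken EW symmetry and heavy quarks, and its vanishing classical energy follows from a discrete R-symmetry. The condensate of the ordinary gluinos lifts it to a locally stable de Sitter vacuum, with the energy density (20).

The exponentially small factor in $\rho_\Lambda$ is now fixed by the measured strong coupling, and the remaining mass parameter is tied to the sparticle spectrum by EW symmetry breaking. For sparticle masses near 100 TeV the result is at the meV scale. In contrast to [5, 6], neither the sign of the energy nor the breaking of SUSY in the second vacuum is assumed.

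The result has definite limits. The MPP remains a postulate, and the EW scale is still tuned. The factors $C$ and $r$ depend on unmeasured parameters, so Eq. (26) predicts a scale rather than a precise value. The gauge kinetic function must be nearly equal in the two vacua: a difference $|\delta f|=0.02$, about 1% of $f$, changes $\rho_\Lambda^{1/4}$ by a factor of 1.3.

Finally, both vacua are local minima, and the degeneracy is imposed on this pair only. The potential also has regions of negative energy at larger $z$, and a classical supersymmetric vacuum with massless quarks at $\Phi=-a$. We have not studied the lifetimes of the vacua, their cosmological history, or the third vacuum considered in [5].
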